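\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Optimal volume bounds and minimal rational curves]{Optimal volume bounds for K\"ahler manifolds with positive Ricci curvature in terms of minimal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $n$-dimensional K\"ahler manifold with $\Ric(\omega)\geq(n+1)\omega$ and a minimal rational curve of degree $d$ has volume at most that of the K\"ahler--Einstein product $\PP^{d-1}\times\PP^{n+1-d}$. Equality holds only for this product and, when $d=n$, for the quadric.
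\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ such that
$$\Ric(\omega)\geq(n+1)\omega,$$
and put $\vol(X,\omega)=\int_X\omega^n$. For $n\geq2$ the Bishop--Gromov bound for this volume is not attained. Extending K.~Fujita's theorem on K\"ahler--Einstein manifolds \cite{F}, K.~Zhang \cite{Z} proved that $\vol(X,\omega)\leq(2\pi)^n$, with equality only for $\PP^n$, and Y.~Liu showed in the appendix to \cite{Z} that this value is isolated. The size of the gap was found by Li--Miao \cite{LiM} for K-semistable manifolds and by Li--Miao--Zhang \cite{LMZ} in general: if $X\not\cong\PP^n$, then
\begin{equation}\label{eq:gap}
\vol(X,\omega)\leq\Big(\frac{2\pi}{n+1}\Big)^n\,2n^n,
\end{equation}
with equality only for the quadric $Q^n$ and for $\PP^1\times\PP^{n-1}$.

The proof of \eqref{eq:gap} uses the minimal rational curves $C$ which cover $X$ (see Section \ref{sec:mrc}). Their degree $d=-K_X\cdot C$ lies between $2$ and $n+1$, and the extremal manifolds above account for $d=2,n,n+1$. For $3\leq d\leq n-1$ the estimates of \cite{LiM,LMZ} are good enough for \eqref{eq:gap}, but they are not sharp. In this paper we find the optimal bound in every degree. Put
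$$V(n,d):=(-K_{\PP^{d-1}\times\PP^{n+1-d}})^n=\binom n{d-1}d^{\,d-1}(n+2-d)^{n+1-d}.$$

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be an $n$-dimensional compact K\"ahler manifold with $\Ric(\omega)\geq(n+1)\omega$. If $X$ has a minimal rational curve of degree $d$, then
$$\vol(X,\omega)\leq\Big(\frac{2\pi}{n+1}\Big)^nV(n,d).$$
Equality holds if and only if $\Ric(\omega)=(n+1)\omega$ and either $X\cong\PP^{d-1}\times\PP^{n+1-d}$, or $d=n$ and $X\cong Q^n$.
\end{theorem}

Write $c_j=(j+1)^j/j!$, so that $V(n,d)=n!\,c_{d-1}c_{n+1-d}$. Since $c_j/c_{j-1}=(1+1/j)^j$ increases, $V(n,d)$ decreases as $d-1$ approaches $n/2$. Its two largest values are $(n+1)^n$ and $2n^n$. Thus Theorem \ref{thm:main} contains Zhang's inequality, and it contains \eqref{eq:gap} because only $\PP^n$ has $d=n+1$ \cite{CMS}. It is stronger than \eqref{eq:gap} whenever $3\leq d\leq n-1$, by a factor of order $\sqrt n$ when $d$ is near $n/2$. The next value of $V(n,d)$ gives the following.

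\begin{corollary}
Let $n\geq4$ and $\Ric(\omega)\geq(n+1)\omega$. If
$$\vol(X,\omega)>\Big(\frac{2\pi}{n+1}\Big)^n\,\frac92\,n(n-1)^{n-1},$$
which is the volume of $\PP^2\times\PP^{n-2}$, then every minimal rational curve on $X$ has degree $2$, $n$ or $n+1$.
\end{corollary}

We do not determine the third largest volume, which would need a finer study of the degrees $2$ and $n$.

The inequality comes from an algebraic statement which needs neither the Fano condition nor the minimality of the curve.

\begin{theorem}\label{thm:rational}
Let $X$ be an $n$-dimensional projective manifold with a standard rational curve $C$ of degree $d$. Let $L$ be an ample $\QQ$-line bundle with $\delta(X,L)\geq1$ and $L\cdot C\leq d$. Then $L^n\leq V(n,d)$.
\end{theorem}

This applies to $L=-K_X$ on a K-semistable Fano manifold, and to $L=-K_X-D$ for a K-semistable log Fano pair $(X,D)$ with $X$ smooth.

The closest earlier result is \cite[Theorem 1.4]{LiM}, which gives the bound $V(n,d)$ for a K-semistable Fano manifold containing a $\PP^{d-1}$ with trivial normal bundle. In general there is no such submanifold, and Li--Miao use instead a blow-up of $C$ with weights $1$ and $2$. We start from their construction and add the second order geometry of $X$ along $C$. This is a quadratic map $B$, which is essentially the second fundamental form of the variety of minimal rational tangents. If $B$ vanishes identically, then a substitute for $\PP^{d-1}$ exists near $C$. If not, then $B$ imposes new linear inequalities on the exponents of sections, and the directions outside its image can be given any weight up to $3$. These two gains reduce the problem to finitely many explicit numerical inequalities. Their margins are small, as they must be: the Grassmannian $\operatorname{Gr}(2,5)$ has volume $\frac{25}{27}V(6,5)$.

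Section \ref{sec:pre} collects the background. Theorem \ref{thm:rational} is proved in Section \ref{sec:rational}. In Section \ref{sec:general} we pass to arbitrary K\"ahler classes and treat the equality case.

\section{Preliminaries}\label{sec:pre}

We write $|y|$ for the sum of the entries of $y$, $s_+=\max\{s,0\}$, and $\Delta_j$ for the standard $j$-simplex. Note that $c_{d-1}$ is the volume of $d\Delta_{d-1}$.

\subsection{The greatest Ricci lower bound and the $\delta$-invariant}
For an ample $\QQ$-line bundle $L$ one sets $\delta(X,L)=\inf_EA_X(E)/S_L(E)$, where $E$ is a prime divisor over $X$, $A_X(E)$ is its log discrepancy and $S_L(E)=(L^n)^{-1}\int_0^\infty\vol(L-xE)\,dx$. For a K\"ahler class $\xi$ on a Fano manifold, $\beta(X,\xi)$ is the supremum of all $\mu$ such that $\Ric(\omega)\geq\mu\omega$ for some K\"ahler form $\omega\in2\pi\xi$.

The function $\beta(X,\cdot)$ is lower semi-continuous \cite[\S4]{Z}, and $\beta\leq\delta$ on rational classes \cite{BBJ,CRZ}. Consequently:
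\begin{equation}\label{eq:approx}
\parbox{0.85\textwidth}{if $\beta(X,L)\geq1$ for a K\"ahler class $L$, then $L$ is a limit of ample $\QQ$-line bundles $L_i$ with $\delta(X,L_i)\geq1$ and $-K_X-L_i$ nef.}
\end{equation}

We use $\delta$ through the following form of Fujita's argument (compare \cite[\S2]{LiM}). Give weights $w_i\geq0$, with sum $A$, to analytic coordinates centered at a point of $X$. The weighted vanishing order $\ord_w$ filters $H^0(X,mL)$. Let $h_m(j)$ be the dimension of the graded piece of weight $j$. Here and below $m$ is sufficiently divisible.

\begin{lemma}\label{lem:count}
If $\delta(X,L)\geq1$, then for every $T>A$,
$$(T-A)\frac{L^n}{n!}\leq\liminf_{m\to\infty}\ m^{-n}\sum_j\Big(T-\frac jm\Big)_+h_m(j).$$
\end{lemma}

\begin{proof}
Take a basis $s_1,\dots,s_{N_m}$ adapted to the filtration and put $D=\frac1{mN_m}\sum\operatorname{div}(s_i)$. By \cite[Theorem A]{BJ}, $\operatorname{lct}(D)\geq1-o(1)$. Also $\operatorname{lct}(D)\ord_w(D)\leq A$. This is \cite[Proposition 8.13]{K97} for positive weights, and follows in general by increasing the weights slightly. So the mean of $j/m$ with respect to $h_m$ is at most $A+o(1)$. Now use $(T-j/m)_+\geq T-j/m$.
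\end{proof}

\subsection{Minimal rational curves}\label{sec:mrc}
A rational curve $C$, with normalization $f:\PP^1\to X$, is \emph{standard} of degree $d$ if
$$f^*T_X\cong\cO(2)\oplus\cO(1)^{p}\oplus\cO^{q},\qquad p=d-2,\quad q=n+1-d.$$
Then $f$ is an immersion, and its small deformations are standard. A \emph{minimal rational curve} is a general member of a dominating family of rational curves whose members through a general point $x$ form a proper family. Minimal rational curves are standard, and they exist on every Fano manifold: take a dominating family of least degree \cite[Chapter IV]{K96}. Their tangent directions at $x$ sweep out the \emph{variety of minimal rational tangents}, which has dimension $p$.

The next lemma is known; see \cite{Ar,Hw}. We recall the argument.

\begin{lemma}\label{lem:linear}
Suppose that a component of the variety of minimal rational tangents at a general point $x$ is linear. Then there is an immersion $\nu:\PP^{d-1}\to X$ with trivial normal bundle which maps lines to curves of degree $d$.
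\end{lemma}

\begin{proof}
Let $M$ be the corresponding component of the normalized space of curves through $x$. These curves are free and immersed at $x$, and the tangent map $M\to\PP(T_xX)$ is finite \cite{Ke} and birational onto its image \cite{HM}. Hence $M\cong\PP^p$. The universal $\PP^1$-bundle over $M$ has a section with normal bundle $\cO(-1)$ which is mapped to $x$. So it is the blow-up of $\PP^{d-1}$ at a point $o$, and the evaluation map descends to a morphism $\nu$ which is immersive at $o$.

On a line through $o$, the map $d\nu$ sends $\cO(2)\oplus\cO(1)^p$ injectively into the ample part of $\nu^*T_X$. That part has degree $d$, so this map is an isomorphism. Thus $\nu$ is an immersion, and its normal bundle is trivial on all lines through $o$. It is therefore trivial \cite[Theorem I.3.2.1]{OSS}.
\end{proof}

\subsection{Newton--Okounkov bodies}
Let $\xi$ be a big $\RR$-divisor on a projective manifold $Y$, and $Y_\bullet$ an admissible flag. The body $\Delta(\xi)\subset\RR^n$ is the closure of the set of valuation vectors $(\nu_1,\dots,\nu_n)$ of effective $\RR$-divisors numerically equivalent to $\xi$. Its volume is $\vol(\xi)/n!$ \cite{LM}. We need two results of \cite[Theorem A and Proposition 1.6]{KL}. First, $0\in\Delta(\xi)$ if and only if the point $Y_n$ lies outside the restricted base locus $B_-(\xi)$. Second, if $x\geq0$ and $\xi-xY_1$ is big, then $\Delta(\xi-xY_1)+xe_1=\Delta(\xi)\cap\{\nu_1\geq x\}$.

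\section{Rational classes}\label{sec:rational}

In this section $X,C,L$ are as in Theorem \ref{thm:rational}. We put
$$\ell=L\cdot C\leq d,\qquad v=\frac{L^n}{n!\,c_{d-1}}.$$
We have to show that $v\leq c_q$.

\subsection{Coordinates along the curve}
Extend $f$ to a local biholomorphism $W\to X$ from a complex manifold $W\supset\PP^1$. We regard $C$ as this embedded $\PP^1$ and pull sections back to $W$.

On Stein neighborhoods of the discs $|t|<2$ and $|t'|<2$ which cover $C$, choose coordinates $(t,y,z)$ and $(t',y',z')$, with $y\in\CC^p$ and $z\in\CC^q$, adapted to the splitting $N_C=\cO(1)^p\oplus\cO^q$. Let $O_j$ denote terms of weight at least $j$, where $t,y,z$ have weights $0,1,2$. On the overlap,
$$t'=t^{-1}+O_1,\qquad y'=t^{-1}y+O_2,\qquad z'=z+\sum_{j\in\mathbb Z}t^jB^{(j)}(y)+O_3,$$
where the $B^{(j)}:\CC^p\to\CC^q$ are quadratic maps. The terms with $j\geq0$ can be absorbed in $z$. Those with $j\leq-2$ can be absorbed in $z'$, since $t^jB^{(j)}(y)=t'^{-j-2}B^{(j)}(y')+O_3$. We may therefore assume that
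\begin{equation}\label{eq:normal}
z'=z-t^{-1}B(y)+O_3
\end{equation}
for a quadratic map $B$. We write $B(\cdot,\cdot)$ for its polarization.

\subsection{The linear case}

\begin{proposition}\label{prop:flat}
Suppose that $C$ and all its small deformations have coordinates \eqref{eq:normal} with $B=0$. Then there is a foliation of rank $d-1$ near $C$ whose leaves contain these curves, and $v\leq c_q$.
\end{proposition}

\begin{proof}
For a small deformation $C_0$ of $C$ and $x\in C_0$, let $D(x,C_0)\subset T_xW$ be the fiber of the ample part of $T_W|_{C_0}$. We claim that it does not change when $C_0$ is deformed with $x$ fixed.

Let $C_\epsilon$ be such a deformation, and use the coordinates of $C_0$. The first order term of $C_\epsilon$ is a section of $N_{C_0}$ with a zero, so it lies in $\cO(1)^p$. Hence $y=O(\epsilon)$ and $z=O(\epsilon^2)$ on $C_\epsilon$. Since $B=0$, we get $dz'=(1+O(\epsilon))\,dz+O(\epsilon^2)$ in $\Omega_W|_{C_\epsilon}$. So modulo $\epsilon^2$ the forms $dz$ span a subbundle extending $\cO^q\subset\Omega_W|_{C_0}$. Such an extension is unique, because $\operatorname{Hom}(\cO^q,\cO(-2)\oplus\cO(-1)^p)=0$. It is thus the annihilator of the ample part. Therefore $D(x,C_\epsilon)=\ker dz|_x$ to first order, which proves the claim.

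The evaluation map of the family of deformations is a submersion, so $D$ descends to a distribution near $C$. The Frobenius tensor $\bigwedge^2D\to T_W/D$ vanishes on every deformation of $C$, where its source is ample and its target is trivial. So $D$ is a foliation. As $C$ is simply connected, local first integrals extend to a submersion $z$ from a neighborhood of $C$ to $\CC^q$, with $C\subset Y:=\{z=0\}$.

The normal bundle of $C$ in $Y$ is $\cO(1)^p$. Filtering by the order along $C$, we see that the sections of $mL$ on the germ of $Y$ along $C$ form a space of dimension at most
$$\sum_{i\geq0}h^0(\PP^1,\cO(md-i))\dim\Sym^i\CC^p=\binom{md+d-1}{d-1}.$$
Give weight $1$ to the $z_i$ and weight $0$ to the other coordinates. Then
\begin{equation}\label{eq:flatcount}
h_m(j)\leq\binom{md+d-1}{d-1}\dim\Sym^j\CC^q.
\end{equation}
Lemma \ref{lem:count} with $A=q$ and $T=q+1$ gives $v\leq\int_{\RR_+^q}(q+1-|z|)_+\,dz=c_q$.
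\end{proof}

We are free to replace $C$ by a small deformation. So Theorem \ref{thm:rational} follows from the next result, which occupies the rest of this section.

\begin{proposition}\label{prop:curved}
Suppose that $B\neq0$. Then $v\leq c_1$ if $q=1$, and $v\leq0.999\,c_q$ if $q\geq2$.
\end{proposition}

\subsection{Exponents of sections}
Let $\kappa\geq1$ be the maximal rank of the linear maps $B(\sigma,\cdot)$, $\sigma\in\CC^p$, and let $r_0$ be the dimension of the span of the image of $B$.

Choose $e_1$ such that $B(e_1,\cdot)$ has rank $\kappa$ and $B(e_1)\neq0$. Let $U$ and $I$ be the kernel and the image of $B(e_1,\cdot)$. The rank of $B(e_1+\epsilon\sigma,\cdot)$ is at most $\kappa$, which forces $B(\sigma,U)\subset I$ for all $\sigma$. So modulo $I$ the map $B$ factors through $\CC^p/(U+\CC e_1)$, a space of dimension $\kappa-1$. Hence
\begin{equation}\label{eq:rank}
\kappa\leq p,\qquad\kappa\leq r_0\leq\min\{q,\kappa(\kappa+1)/2\}.
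\end{equation}
Complete $e_1$ to a basis with $U=\langle e_{\kappa+1},\dots,e_p\rangle$. After a linear change of $z$, the components of $B$ satisfy $B_j=0$ for $j>r_0$ and
\begin{equation}\label{eq:B}
B_j(\sigma)=\sigma_1\sigma_j+(\text{a quadric in }\sigma_2,\dots,\sigma_p),\qquad1\leq j\leq\kappa.
\end{equation}

Fix an integer $r$ with $r_0\leq r\leq q$ and a number $\lambda\in[1,3/2)$. We use the weights
$$w(t)=0,\qquad w(y_i)=\tfrac12,\qquad w(z_j)=1\ \ (j\leq r),\qquad w(z_j)=\lambda\ \ (j>r).$$
Let $\cW_m$ be the graded space spanned by the initial forms, in the chart $(t,y,z)$, of the sections of $mL$. Its piece of weight $j$ has dimension $h_m(j)$.

\begin{lemma}\label{lem:lines}
Every $P\in\cW_m$ is a polynomial, and $\partial_\alpha^{md+1}P=0$ for each vector $\alpha=(1,\sigma,B(\sigma))$.
\end{lemma}

\begin{proof}
The terms $O_3$ have $w$-weight at least $3/2>\lambda$, so the change of chart preserves $\ord_w$. The transition function of $mL$ can be taken to be $t^{m\ell}(1+O_1)$. Thus the initial forms $P,P'$ of a section in the two charts satisfy
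$$P'\big(t^{-1},\,t^{-1}y,\,z-t^{-1}B(y)\big)=t^{-m\ell}P(t,y,z).$$
Substitute $y=\eta+t\sigma$ and $z=\zeta+tB(\sigma)$. The arguments of $P'$ become $t^{-1}$, $\sigma+t^{-1}\eta$ and $\zeta-2B(\eta,\sigma)-t^{-1}B(\eta)$, which are holomorphic at $t=\infty$. So the restriction of $P$ to this line is a polynomial in $t$ of degree at most $m\ell\leq md$. The case $\sigma=0$ shows that $P$ is a polynomial.
\end{proof}

We shall degenerate $\cW_m$. Let $g_\epsilon$ be a diagonal one-parameter group. If a finite dimensional $w$-graded space of polynomials is killed by $\partial_\alpha^{md+1}$ for all $\alpha$ in a cone $\mathcal C$, then its limit under $g_\epsilon$ has the same graded dimensions, and is killed by $\partial_\alpha^{md+1}$ for all limits $\alpha$ of points of $g_\epsilon\mathcal C$.

\begin{lemma}\label{lem:polytope}
Let $1\leq k\leq\kappa$, and let $K_k\subset\RR_+^n$ be defined by
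$$t+|y|\leq d,\qquad z_1+\dots+z_i+y_i+\dots+y_p\leq d\quad(1\leq i\leq k).$$
Then $h_m(j)$ is at most the number of lattice points of weight $j$ in $mK_k$.
\end{lemma}

\begin{proof}
First multiply $y_2,\dots,y_p,z_2,\dots,z_k$ by $\epsilon^{-1}$ and $z_{k+1},\dots,z_q$ by $\epsilon$. Use the directions with $\sigma=(\sigma_1,\epsilon\sigma_2,\dots,\epsilon\sigma_p)$. By \eqref{eq:B}, the limit cone contains the scroll
$$y_1=\mu t,\qquad z_j=\mu y_j\ \ (j\leq k),\qquad z_j=0\ \ (j>k),\qquad\mu\in\CC.$$
Next multiply $z_j$ by $\epsilon^j$, so that the equations become $y_1=\mu t$ and $z_j=\epsilon^j\mu y_j$. With $\mu$ fixed, the limit contains the coordinate subspace of the variables $t,y$. Now let $1\leq i\leq k$, take $\mu$ of order $\epsilon^{-i}$, and take $y_j$ of order $\epsilon^{i-j}$ for $j<i$. The limit then contains the coordinate subspace of the variables $z_1,\dots,z_i,y_i,\dots,y_p$. So the polynomials in the limit space have degree at most $md$ in each of these $k+1$ sets of variables.
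\end{proof}

For $q=1$, counting all lattice points gives $v\leq\vol(K_1)/c_{d-1}=2=c_1$. From now on $q\geq2$.

Let $\EE_d$ be the average over the simplex $\{(u,t,y)\geq0:u+t+|y|=d\}$, and put $G=u+t$. The last $k$ inequalities of $K_k$ say that $(z_1,\dots,z_k)$ lies in
$$R_k=\{z\in\RR_+^k:\ z_1+\dots+z_i\leq G+y_1+\dots+y_{i-1}\ \text{ for }1\leq i\leq k\}.$$
We have $|y|/2=d/2-G/2$ and $A=d/2+a$, where
$$a=r-1+\lambda(q-r).$$
Apply Lemmas \ref{lem:count} and \ref{lem:polytope} with $T+d/2$ in place of $T$, and integrate out $z_{k+1},\dots,z_q$. With $N=q-k+1$, this gives
\begin{equation}\label{eq:finite}
v\,\lambda^{q-r}(T-a)\leq\EE_d\int_{R_k}\frac{(T+G/2-|z|)_+^N}{N!}\,dz\qquad\text{for all }T.
\end{equation}
By continuity this also holds for $\lambda=3/2$.

\subsection{Removing the dependence on $d$}
Let $\EE$ be the expectation when $u,t,y_1,y_2,\dots$ are independent exponential variables of mean $1$.

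\begin{lemma}\label{lem:convex}
If $\varphi\geq0$ is convex and $k\leq p$, then
$$\EE_d\int_{R_k}\varphi(G/2-|z|)\,dz\leq\EE\int_{R_k}\varphi(G/2-|z|)\,dz.$$
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is smooth. Let $H(x)$ be the average of the integral over the simplex $u+t+y_1+\dots+y_k=x$. Multiplying a uniform point of the simplex of $\EE_d$ by $\Gamma/d$, where $\Gamma$ is an independent Gamma variable of shape $d$, produces independent exponential variables. Since $\Gamma/d$ has mean $1$, by Jensen's inequality it suffices to prove that $H$ is convex.

Fix $G$, $s=|z|$ and $x=G+y_1+\dots+y_k$, with $s\leq x$. The admissible values of $(z_1,\dots,z_{k-1},y_1,\dots,y_{k-1})$ have volume
$$n_k(s,x)=\frac{s^{k-1}(x-G)_+^{k-1}-(s-G)_+^{k-1}x^{k-1}}{(k-1)!^2},$$
a determinant of Karlin--McGregor type \cite{KM}. Indeed, for $k=1$ this is the indicator function of $s\leq G<x$. Further, $n_{k+1}(s,x)=\int_0^s\int_s^xn_k(s',x')\,dx'ds'$, and by the antisymmetry of the formula the inner integral may be started at $0$.

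Substituting $G=xg$, we find that $H(x)$ is a positive constant times $\int_0^1gJ_g(x)\,dg$, where
$$J_g(x)=(1-g)^{k-1}\int_0^xs^{k-1}\varphi\Big(\frac{xg}2-s\Big)ds-\int_0^{x(1-g)}s^{k-1}\varphi\Big(-\frac{xg}2-s\Big)ds.$$
Differentiate twice. The boundary terms containing $\varphi'$ cancel, and
\begin{align*}
J_g''(x)={}&(k-1)g(1-g)^{k-1}x^{k-2}\varphi\Big(\frac{xg}2-x\Big)\\
&+\frac{g^2}4\int_0^x\big[(1-g)^{k-1}s^{k-1}-(s-xg)_+^{k-1}\big]\varphi''\Big(\frac{xg}2-s\Big)ds.
\end{align*}
The bracket is a positive multiple of $n_k$, so $J_g''\geq0$.
\end{proof}

Define a measure $\rho_k$ on $\RR$ by $\int\psi\,d\rho_k=\EE\int_{R_k}\psi(|z|-G/2)\,dz$, and put
$$F_{k,q}(T)=\int\frac{(T-s)_+^{q-k+1}}{(q-k+1)!}\,d\rho_k(s),\qquad\Lambda_k(\theta)=\int e^{-\theta s}\,d\rho_k(s).$$
By \eqref{eq:finite} and Lemma \ref{lem:convex},
\begin{equation}\label{eq:master}
v\,\lambda^{q-r}(T-a)\leq F_{k,q}(T)\qquad\text{for all }T.
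\end{equation}

\begin{lemma}\label{lem:laplace}
For $-1<\theta<2$,
\begin{equation}\label{eq:laplace}
\theta^k\Lambda_k(\theta)=\frac1{(1-\frac\theta2)^2}-\frac1{(1+\frac\theta2)^2}-\sum_{j=1}^{k-1}\sum_{i=1}^j\frac{\frac{i(i+1)}j\binom{2j-i-1}{j-1}\theta^j}{(1+\frac\theta2)^{i+2}(1+\theta)^{2j-i}}.
\end{equation}
\end{lemma}

\begin{proof}
This is a classical ruin computation. Since $-G/2\leq|z|-G/2\leq G/2+y_1+\dots+y_{k-1}$ on $R_k$, the function $\Lambda_k$ is analytic on $(-1,2)$, and we may assume $\theta>0$. Let the $z_i$ be independent exponential variables of rate $\theta$. Put $S_i=z_1+\dots+z_i-y_1-\dots-y_{i-1}$, and let $\tau$ be the first $i$ with $S_i>G$. Then $\theta^k\Lambda_k(\theta)=\EE[e^{\theta G/2}1_{\tau>k}]$.

For $0<\eta<1$ let $\zeta\in(0,\theta)$ be the smaller root of $\zeta(1+\theta-\zeta)=\eta\theta$. Then $\eta^ie^{(\theta-\zeta)S_i}$ is a martingale of mean $\eta\theta/\zeta$, and it is at most $\eta^ie^{(\theta-\zeta)G}$ before time $\tau$. The overshoot $S_\tau-G$ is exponential of rate $\theta$ and independent of $\tau$. Optional stopping gives $\EE[\eta^\tau\mid G]=\eta e^{-(\theta-\zeta)G}$, and so
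$$\EE[e^{\theta G/2}\eta^\tau]=\eta\,(1+\theta/2-\zeta)^{-2}.$$
By Lagrange inversion, the coefficient of $\eta^j$ in $\zeta^i$ is $\frac ij\binom{2j-i-1}{j-1}\theta^j(1+\theta)^{i-2j}$. Subtracting the contributions of $\tau=1,\dots,k$ from $\EE e^{\theta G/2}=(1-\theta/2)^{-2}$ gives \eqref{eq:laplace}.
\end{proof}

By Laplace inversion, for $T>0$,
\begin{equation}\label{eq:residue}
F_{k,q}(T)=\sum_{\theta_0\in\{0,-1,-2\}}\operatorname{Res}_{\theta=\theta_0}\frac{e^{\theta T}\Lambda_k(\theta)}{\theta^{N+1}}.
\end{equation}
The residue at $0$ is the polynomial $\int(T-s)^N/N!\;d\rho_k$. If $N$ is even, it is an upper bound for $F_{k,q}(T)$.

\subsection{The numerical estimate}
The following lemma lets one evaluation serve for many values of $q$.

\begin{lemma}\label{lem:bounds}
Let $1\leq k\leq\kappa$ and $r_0\leq r\leq q$.
\begin{enumerate}
\item Let $Q\geq q$, $T>r-1$ and $\mu=\frac{T-r+1}{Q-r+1}$. If $r=q$ or $1\leq\mu\leq\frac32$, then
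$$\frac v{c_q}\leq\frac{c_{q-k}}{c_q\,c_{Q-k}}\cdot\frac{F_{k,Q}(T)}{\mu^{Q-r+1}}.$$
\item Let $\frac23\leq\theta\leq1$ and $\gamma_k(q)=e^kc_{q-k}/c_q$. Then
$$\frac v{c_q}\leq\gamma_k(q)\Big(\frac{e^{\theta-1}}\theta\Big)^re^{-\theta}\,\theta^k\Lambda_k(\theta).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\lambda=\mu$ (if $r=q$, then $\lambda$ plays no role), and put $v'=v\mu^{q-r}$. The function $F_{k,q}^{1/N}$ is convex by Minkowski's inequality. By \eqref{eq:master} it lies above the concave function $(v'(x-a))^{1/N}$, $x\geq a$. Hence it lies above a tangent line of this function, say the one at $x=a+\tau$, with $\tau>0$. This means that
$$F_{k,q}(x)\geq v'\tau\,(N\tau)^{-N}\big(x-a+(N-1)\tau\big)_+^N\qquad\text{for all }x.$$
Integrate $j=Q-q$ times from $-\infty$ and evaluate at $T=a+(j+1)\mu$. Since $N^N/N!=c_{N-1}$, the AM--GM inequality gives
$$F_{k,Q}(T)\geq\frac{v'\tau^{1-N}}{c_{N-1}}\cdot\frac{\big((j+1)\mu+(N-1)\tau\big)^{N+j}}{(N+j)!}\geq v'\mu^{j+1}\frac{c_{N+j-1}}{c_{N-1}}.$$

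(2) Use $s_+^N/N!\leq c_{N-1}(e\theta)^{-N}e^{\theta s}$ in \eqref{eq:master}, with $\lambda=1/\theta$ and $T=a+1/\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curved}]
Table \ref{tab:small} applies Lemma \ref{lem:bounds}(1). In the starred rows all three residues in \eqref{eq:residue} are used. In the other rows $Q-k+1$ is even, and the entry bounds the residue at $0$, which is a rational number. The last column is the largest bound obtained for the listed values of $q$. All entries are rounded up. For checking the starred rows, we note that on $s>0$ the measures $\rho_2$ and $\rho_3$ have densities
\begin{gather*}
16e^{-s}-(4s^2+13s+15)e^{-2s},\\
(8s^2+16s-96)e^{-s}+\big(4s^3+28s^2+\tfrac{165}2s+\tfrac{387}4\big)e^{-2s}.
\end{gather*}

\begin{table}[ht]
\begin{tabular}{cc|cccc|r|c}
$\kappa$&$q$&$k$&$r$&$Q$&$T$&$F_{k,Q}(T)\leq$&$v/c_q\leq$\\\hline
1&2&1&1&2&3&10&0.988\\
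1&3--4&1&1&4&6&126.38&0.988\\
1&5--6&1&1&6&9&1765&0.961\\\hline
2&2&2&2&2&3&$^*$8.715&0.969\\
2&3 (if $r_0=2$)&2&2&3&4&22.5&0.938\\
2&4&2&3&4&5&$^*$57.28&0.978\\
2&5--7&2&3&7&9.5&2935.5&0.983\\\hline
$\geq3$&3&3&$q$&3&4&$^*$19.72&0.925\\
$\geq3$&4&3&$q$&4&4.5&$^*$37.18&0.952\\
$\geq3$&5&3&$q$&5&5.5&$^*$94.53&0.973\\
$\geq3$&6&3&$q$&6&6.5&244.67&0.999\\
3&7--8&3&6&8&9&2416.8&0.985\\
3&9--12&3&6&12&14&261963&0.971\\\hline
$\geq4$&7--9&4&$q$&9&9.5&3980.3&0.992\\
$\geq4$&10--13&4&$q$&13&13.5&190948&0.999\\
$\geq4$&14--17&4&$q$&17&17.25&7568600&0.995
\end{tabular}
\medskip
\caption{Small values of $q$.}\label{tab:small}
\end{table}

Table \ref{tab:large} applies Lemma \ref{lem:bounds}(2). We have
$$\log\gamma_k(q)=\sum_{j=q-k+1}^q\int_0^1\frac{s\,ds}{j+s},$$
which is decreasing and convex in $q$. So in the unbounded ranges it suffices to check the first value of $q$, and in the two bounded ranges it suffices to check the endpoints.

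\begin{table}[ht]
\begin{tabular}{cc|ccc|c|c}
$\kappa$&$q$&$k$&$r$&$\theta$&$\theta^k\Lambda_k(\theta)\leq$&$v/c_q\leq$\\\hline
1&$\geq7$&1&1&2/3&1.6875&0.995\\
2&$\geq8$&2&3&2/3&1.3500&0.974\\
3&$\geq13$&3&6&0.75&1.4665&0.979\\
4&$\geq18$&4&10&0.8&1.5285&0.974\\
5&$\geq18$&5&15&0.85&1.6532&0.992\\
$\geq6$&18--36&6&$q$&0.9&1.8362&0.993\\
$\geq6$&37--69&6&$q$&0.95&2.1869&0.968\\
$\geq6$&$\geq70$&6&$q$&1&2.5898&0.996
\end{tabular}
\medskip
\caption{Large values of $q$.}\label{tab:large}
\end{table}

By \eqref{eq:rank}, the choice of $r$ is allowed in every row, and the only case left is $\kappa=2$, $r_0=q=3$. Here $B$ modulo $I$ is a nonzero multiple of $\sigma_2^2$, so we may take $B_3=\sigma_2^2$. Degenerate $\cW_m$ by multiplying $y_3,\dots,y_p$ by $\epsilon^{-1}$ and $z_2$ by $\epsilon$. After adding a multiple of $z_3$ to $z_1$, the limit cone contains the variety with ideal
$$\mathfrak p=(z_2,\,f_1,\,f_2),\qquad f_1=tz_1-y_1^2,\quad f_2=tz_3-y_2^2.$$
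This ideal is a complete intersection. It is prime, because $t$ is not a zero divisor modulo $\mathfrak p$ and $\mathfrak p$ is prime after inverting $t$. So its symbolic and ordinary powers agree.

A form of degree $b$ killed by $\partial_\alpha^{md+1}$ vanishes at $\alpha$ to order at least $b-md$. The forms in question therefore lie in $\mathfrak p^{b-md}$. The graded ring of $\mathfrak p$ is free, with basis $1,y_1,y_2,y_1y_2$, over the polynomial ring in $z_2$ and the $d+1$ variables
$$t,\ y_3,\dots,y_p,\ z_1,\ z_3,\ f_1,\ f_2.$$
The difference between degree and $\mathfrak p$-order is $0$ for $z_2$ and $1$ for each of these $d+1$ variables. Thus, up to bounded shifts, $h_m$ is bounded by four times the count of monomials of total degree at most $md$ in these variables, with an arbitrary power of $z_2$.

Add a slack variable $u$. On the resulting simplex with $d+2$ coordinates of sum $d$, the weight is $d/2+S$, where $S=\frac12(z_1+z_3+f_1+f_2-u-t)$. With $h=d/(d+2)$, the mean of $S$ is $h$ and the mean of $S^2$ is $\frac{5d^2}{2(d+2)(d+3)}\leq\frac52h^2$. The simplex has volume $c_{d-1}\frac d{d+1}=c_{d-1}\frac{2h}{1+h}$, and $A=d/2+2$. Apply Lemma \ref{lem:count} with $T=d/2+7/2$ and integrate out $z_2$:
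$$v\leq\frac43\cdot\frac{2h}{1+h}\Big(\frac{49}4-7h+\frac52h^2\Big)\leq\frac{31}3=\frac{31}{32}\,c_3.$$
The second inequality is equivalent to $67h-56h^2+20h^3\leq31$, whose left side is increasing and equals $31$ at $h=1$. This proves Proposition \ref{prop:curved}, and with it Theorem \ref{thm:rational}.
\end{proof}

\section{General K\"ahler classes}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $\xi$ be a K\"ahler class on an $n$-dimensional Fano manifold $X$ with a minimal rational curve $C$ of degree $d$. Then
$$\beta(X,\xi)^n\vol(\xi)\leq V(n,d).$$
If equality holds, then $X\cong\PP^{d-1}\times\PP^{n+1-d}$, or $d=n$ and $X\cong Q^n$.
\end{theorem}

\begin{proof}
Put $L=\beta(X,\xi)\xi$ and choose $L_i\to L$ as in \eqref{eq:approx}. Then $L_i\cdot C\leq d$, and the inequality follows from Theorem \ref{thm:rational}.

Suppose that $L^n=V(n,d)$. For $q=0$ the conclusion is Zhang's theorem \cite{Z}. For $q=1$ we have $X\not\cong\PP^n$ and $L^n=2n^n$, and the conclusion is \cite[Theorem 1.4]{LMZ}. So let $q\geq2$. By Proposition \ref{prop:curved}, applied to the $L_i$, we have $B=0$ for all standard curves of the family. By Proposition \ref{prop:flat}, the tangent directions of the curves near $C$ through a general point lie in a linear space $\PP^p$. Lemma \ref{lem:linear} then gives an immersion $\nu:Z=\PP^{d-1}\to X$ with trivial normal bundle, and $\nu^*L$ has degree $\ell\in(0,d]$.

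\emph{Step 1: $\nu$ is an embedding.} Extend $\nu$ to a local biholomorphism $W\to X$ with $Z\subset W$, and filter $H^0(X,mL_i)$ by the order along $Z$. The bound \eqref{eq:flatcount} holds, and by itself it gives $L_i^n\leq V(n,d)$.

Suppose that $\nu(x_1)=\nu(x_2)$ with $x_1\neq x_2$. The sheaf $mL_i\otimes\cO_W/\mathcal I_Z^m$ is filtered by direct sums of the line bundle $\nu^*(mL_i)$, which has no first cohomology. Hence its sections separate jets of order less than $b=\lfloor\epsilon m\rfloor$ at $x_1$ and $x_2$ simultaneously, where $\epsilon=\min\{1,\ell/3\}$ and $i\gg0$. For a section coming from $X$, the jet at $x_1$ determines the jet at $x_2$. So the total defect in \eqref{eq:flatcount} over $j<m$ is at least $\binom{b+n-1}n$. Lemma \ref{lem:count} with $T=q+1$ now gives $L_i^n\leq V(n,d)-\epsilon^n$, a contradiction.

\emph{Step 2: the Seshadri constant along $Z$.} We follow the method of \cite[\S4]{Z}. Let $\pi:\hat X\to X$ be the blow-up of $Z$, with exceptional divisor $E\cong\PP^{d-1}\times\PP^{q-1}$. Take a flag with $Y_1=E$, continued by products of linear subspaces, and ending at an arbitrary point of $E$. The class $(\pi^*L-xE)|_E$ has bidegree $(\ell,x)$. Therefore
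$$\Delta(\pi^*L)\subset\Pi:=\{(x,y,z):\ x\geq0,\ y\in d\Delta_{d-1},\ z\in x\Delta_{q-1}\}.$$
The mean of $x$ over $\Delta(\pi^*L)$ is $S_L(E)=\lim S_{L_i}(E)\leq A_X(E)=q$. The body $\Pi_0=\Pi\cap\{x\leq q+1\}$ has the same volume $c_{d-1}c_q$ as $\Delta(\pi^*L)$, and the mean of $x$ over it is $q$. Among subsets of $\Pi$ of this volume, $\Pi_0$ is the unique minimizer of the mean of $x$, up to null sets. Hence $\Delta(\pi^*L)=\Pi_0$.

In particular $(x,0,0)\in\Delta(\pi^*L)$ for $0\leq x<q+1$, so $B_-(\pi^*L-xE)$ is disjoint from $E$. A curve of negative degree for $\pi^*L-xE$ would lie in this locus and would meet $E$. So $\pi^*L-(q+1)E$ is nef. Since $-K_X-L$ is nef, $\pi^*(-K_X)-(q+1)E$ is nef too.

It follows that $-K_{\hat X}=\pi^*(-K_X)-(q-1)E$ is ample. The nef cone of $\hat X$ is then rational polyhedral, so the Seshadri constant $\epsilon(-K_X,Z)\geq q+1$ is rational. By \cite[Proposition 2.8]{LiM}, a Fano manifold containing a submanifold $Z$ of codimension $q$, with trivial normal bundle and with rational Seshadri constant $\epsilon(-K_X,Z)>q$, is isomorphic to $Z\times\PP^q$.
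\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The manifold $X$ is Fano, and $L=\frac{n+1}{2\pi}[\omega]$ satisfies $\beta(X,L)\geq1$. Theorem \ref{thm:general} gives $L^n\leq V(n,d)$, which is the stated inequality.

If equality holds, then $X$ is one of the listed manifolds, and so $(-K_X)^n=V(n,d)=L^n$. The form $\Ric(\omega)-(n+1)\omega$ is semipositive, and
$$0=\int_X\Ric(\omega)^n-\int_X\big((n+1)\omega\big)^n\geq\int_X\big(\Ric(\omega)-(n+1)\omega\big)\wedge\big((n+1)\omega\big)^{n-1}.$$
Hence $\Ric(\omega)=(n+1)\omega$. Conversely, the K\"ahler--Einstein metrics on the listed manifolds attain the bound, and the lines in the factor $\PP^{d-1}$, or in $Q^n$, are minimal rational curves of degree $d$.
\end{proof}

\end{document}
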